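\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\Z{\mathcal{Z}}
\def\k{\kappa}
\def\z{\zeta}
\def\eps{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title[Slopes over $\QQ(\sqrt5)$ outside the centre of weight space]{The $2$-adic slopes of Hilbert modular forms over $\QQ(\sqrt5)$ outside the centre of weight space}
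\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the slopes of $U_2$ on overconvergent Hilbert modular forms over $\QQ(\sqrt5)$ of tame level one. It holds at every weight outside the open polydiscs around the algebraic weights, and so in every direction towards the boundary of weight space. It proves the scaling of slopes observed by Birkbeck. It also shows that over a boundary annulus the spectral variety is not a disjoint union of finite flat pieces.
\end{abstract}

\maketitle

\section{Introduction}

The slopes of a space of overconvergent modular forms are the $p$-adic valuations of the non-zero eigenvalues of the compact operator $U_p$. They vary in an intricate way near the algebraic weights, and are expected to become simple near the boundary of weight space. The model result is due to Buzzard and Kilford \cite{BK}. For $p=2$ and tame level one, they showed that the slopes at a boundary weight are the multiples of a single number, the valuation of the weight parameter. Roe \cite{Roe} did the same for $p=3$. The general form of this phenomenon over $\QQ$, the spectral halo, was established by Liu--Wan--Xiao \cite{LWX} for definite quaternion algebras and by Diao--Yao \cite{DY} for the eigencurve.

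For Hilbert modular forms and a totally split odd prime, halo theorems were proved by Johansson--Newton \cite{JN} and Ren--Zhao \cite{RZ}. For an inert prime there are two new difficulties. The Hodge polygon used in these works need not touch the Newton polygon. Moreover the boundary can be approached in many directions, and they need not behave alike. Ren--Wan--Xiao--Yu \cite{RWXY} met the second difficulty for Artin--Schreier--Witt towers of higher rank, and restricted to an ``admissible'' set of directions. For definite unitary groups, Ye \cite{Ye} gave upper and lower bounds for the Newton polygon which do not meet.

The exact result at an inert prime that is closest to ours is that of Birkbeck \cite{Bir}, which confirms a version of his conjectures \cite{Bir2} in one example. For $F=\QQ(\sqrt5)$ and $p=2$ he determined the slopes at arithmetic weights with a fixed character of conductor $4$. His computations for conductors $8$, $16$ and $32$ indicate that the slopes scale as the conductor grows. He left this open, and pointed to a decomposition into finite flat pieces over a boundary annulus as its expected consequence.

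In this note we determine the slopes in this example on the whole boundary region. Let $K$ be the completion of $F$ at $2$, let $\z\in K$ be a primitive cube root of unity and put $\sqrt{-3}=1+2\z$. For a weight $\k\colon\OO_K^\times/\{\pm1\}\to\CC_2^\times$ write $\k(\z)=\z^{-k}$, and put
\begin{equation}\label{eq:t}
\begin{gathered}
t_0=\k(\sqrt{-3})-1,\qquad w_0=\k(-3)-1,\qquad w=\k(1+4\z)-1,\\
t_1=w+\z^2w_0+2t_0,\qquad t_2=w+\z w_0+2t_0,\qquad v(\k)=\min(\val t_1,\val t_2).
\end{gathered}
\end{equation}
When $v(\k)<2$, it is the usual measure $\min_{x\in1+4\OO_K}\val(\k(x)-1)$ of the distance to the boundary. The locus $v(\k)>2$, which we call the centre, consists of two open polydiscs in each component of weight space, and it contains the algebraic weights.

\begin{thm*}
Let $\k$ be any weight with $v=v(\k)\le2$, and put
\[u_0=\min(\val t_0,v),\qquad u_1=\min(\val t_1,\tfrac54v),\qquad u_2=\min(\val t_2,\tfrac54v).\]
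Then the slopes of $U_2$ on overconvergent Hilbert modular forms over $\QQ(\sqrt5)$ of weight $\k$ and tame level one are, with multiplicity,
\[u_0+e_1(u_1-u_0)+e_2(u_2-u_0)+a(2u_1-u_2)+b(2u_2-u_1),\]
where $a,b\ge0$ and $e_1,e_2\in\{0,1\}$ are integers with $(2a+e_1)-(2b+e_2)\equiv k\bmod3$.
\end{thm*}

Birkbeck's theorem is recovered in the case $u_0=u_1=u_2=2$. The case $u_0=u_1=u_2=2^{3-s}$ proves the scaling that he observed, for every conductor $2^s$, and leads to a formula for the classical slopes (Corollaries \ref{cor:arith} and \ref{cor:cl}). All slopes tend to zero at the boundary, but their proportions depend on the direction of approach. A generic direction has $2u_0=u_1=u_2$. There are three exceptional directions, one of which contains all of Birkbeck's weights. We obtain a finite flat decomposition in that direction, and show that there is none over a full annulus (Corollary \ref{cor:geom}). The formula cannot be extended to all weights (Remark \ref{rmrk:sharp}), and we do not determine the slopes in the centre.

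As in \cite{Jac} and \cite{Bir}, the proof starts from an explicit description of $U_p$ on a definite quaternion algebra. In place of monomials we use a basis built from invariants of the tetrahedral group. For weights with $v(\k)=2$, this writes the matrix of $U_2$ as a diagonal matrix times a matrix whose reduction is a product of two unipotent triangular ones. The reduction is governed by the Artin--Schreier equations $H_1+H_2^2=Z_1$ and $H_2+H_1^2=Z_2$. We then pass to $v(\k)<2$ using the integrality of the characteristic power series. This last step is a two-variable form of an idea found in \cite{BK} and \cite{WXZ}. No computer calculation is needed.

\section{Background}

We normalise $\val(2)=1$, write $\OO$ for the ring of integers of $\CC_2$, and fix compatible powers $2^t\in\CC_2$ for $t\in\QQ$. For $x\in\OO_K$ we write $x_1=x$ and $x_2=\bar x$ for its two conjugates.

\begin{defn}
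A \emph{weight} is a continuous character $\k\colon\OO_K^\times/\{\pm1\}\to\CC_2^\times$. It is \emph{arithmetic} if $\k=x_1^{n_1}x_2^{n_2}\chi$ with $n_1,n_2\in\ZZ$ and $\chi$ of finite order. The corresponding classical weight is $(n_1+2,n_2+2)$.
\end{defn}

The group $(1+2\OO_K)/\{\pm1\}$ is free over $\ZZ_2$ on $\sqrt{-3}$ and $1+4\z$, and $1+4\OO_K$ is free on $-3$ and $1+4\z$. So weight space is the union of three open polydiscs $\W_k$, indexed by $k\in\ZZ/3\ZZ$, with $\k(\z)=\z^{-k}$ on $\W_k$. In the notation \eqref{eq:t}, either $(t_0,t_1)$ or $(t_0,t_2)$ serves as a system of coordinates on $\W_k$, and
\begin{equation}\label{eq:rel}
t_2-t_1=\sqrt{-3}\,w_0=\sqrt{-3}\,t_0(t_0+2).
\end{equation}

\begin{lem}\label{lem:wt}
Let $\k$ be a weight and $v=v(\k)$.
\begin{enumerate}
\item If $v\le2$, then $\val t_0\ge v/2$, with equality if $\val t_1\ne\val t_2$.
\item We have $\min(v,2)=\min(\val w_0,\val w,2)$.
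\item If $v\ge2$, there are $n_1,n_2\in\OO$ with $\k(x)=x_1^{n_1}x_2^{n_2}$ on $1+4\OO_K$. The numbers $\eps=t_0/2$ and $\tau_j=t_j/4$ $(j=1,2)$ lie in $\OO$, and
\[\tau_j\equiv n_j+\eps,\qquad \eps^2+\eps\equiv n_1+n_2\pmod 2.\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\val t_0<1$ then $\val w_0=2\val t_0$. Otherwise $\val w_0\ge2$, with equality only if $\val t_0=1$. Together with \eqref{eq:rel} this gives (1). It also gives $\val(2t_0)\ge\min(\val w_0,2)$, strictly if $\val w_0<2$, and (2) follows from the definition of $t_1,t_2$.

If $v\ge2$, then $\k\equiv1\bmod4$ on $1+4\OO_K$. The map $x\mapsto\frac14\log\k(\exp4x)$ from $\OO_K$ to $\OO$ is $\ZZ_2$-linear. As $K$ is unramified, it has the form $n_1x_1+n_2x_2$ with $n_j\in\OO$. Then $w_0\equiv4(n_1+n_2)$ and $w\equiv4(\z n_1+\z^2n_2)$ modulo $8$, which gives (3).
\end{proof}

By \eqref{eq:rel}, the centre of $\W_k$ is the locus where $\val t_1>2$ and either $\val t_0>1$ or $\val(t_0+2)>1$. The first polydisc contains the algebraic weights with $n_1,n_2$ even, and the second those with $n_1,n_2$ odd.

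Following \cite{Bir}, we work with quaternionic forms, which give the Hilbert eigenvariety by \cite[Theorem 1]{Bir3}.

\begin{nota}
Let $D$ be Hamilton's quaternion algebra over $F$, with the usual basis $1,\mathbf i,\mathbf j,\mathbf k$, and let $\OO_D$ be the icosian ring. We use the following classical facts (see \cite{Dem}). The algebra $D$ is split at all finite places and has class number one. If $\OO_D^1$ is the group of units of norm one, then $\OO_D^\times=\OO_F^\times\OO_D^1$ and $\OO_D^1/\{\pm1\}\cong A_5$. This group contains the binary tetrahedral group $G$, generated by $\mathbf i$ and $\varrho=(-1+\mathbf i+\mathbf j+\mathbf k)/2$. Given a splitting $\OO_D\otimes\ZZ_2\cong M_2(\OO_K)$, let $U_0(2^s)\subset\widehat\OO_D^\times$ be the group of elements that are upper triangular modulo $2^s$.
\end{nota}

\begin{defn}
Let $\k$ be a weight, and let $\nu$ be a continuous character of $\OO_K^\times$ with $\k\nu^2$ trivial on $\OO_F^\times$. (Such a $\nu$ exists because $\k(-1)=1$.) Extend $\nu$ by $\nu(2)=1$. A matrix in $M_2(\OO_K)$ with $2\mid c$, $2\nmid d$ and non-zero determinant acts on the locally $\QQ_2$-analytic functions $f\colon\OO_K\to\CC_2$ by
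\[\Bigl(f\Big|\sm abcd\Bigr)(x)=\nu(ad-bc)\,\k(cx+d)\,f\Bigl(\frac{ax+b}{cx+d}\Bigr).\]
An \emph{overconvergent form} of weight $\k$ is a map $\varphi$ from $D^\times\backslash D_f^\times$ to such functions with $\varphi(hu)=\varphi(h)|u_2$ for $u\in U_0(2)$. The operator $U_2$ is attached to the double coset of $\sm2001$. Its \emph{slopes} are the valuations of its non-zero eigenvalues, each counted with the dimension of its generalised eigenspace.
\end{defn}

The non-zero eigenvalues and their multiplicities do not change if one uses level $U_0(2^s)$, or a fixed radius of overconvergence for which the action is defined \cite[Proposition 11.1]{Buz}. So these are the slopes of the normalised operator $U_2^0$ of \cite{Bir}.

\begin{nota}
A function $f$ on $\OO_K$ has \emph{type} $j\in\ZZ/3\ZZ$ if $f(\z x)=\z^jf(x)$. For example, $x_j$ has type $j$. We write $f^{(j)}$ for the component of type $j$ of any function $f$. For $\omega^3=1$ put
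\[\iota_\omega(x)=\frac{\omega-x}{1+2\omega^{-1}x},\qquad\iota=\iota_1,\qquad J(x)=\k(1+2x),\qquad\gamma=\k(\sqrt{-3})^{-1}.\]
The maps $\iota_\omega$ and the identity form a Klein four-group $V$. It acts on functions in weight $\k$ by $(f|\iota_\omega)(x)=\gamma J(\omega^{-1}x)f(\iota_\omega x)$. Put $Mf=\sum_{\sigma\in V}f|\sigma$. Then
\begin{equation}\label{eq:M}
Mf=f+3\gamma\,\bigl(J\cdot(f\circ\iota)\bigr)^{(j)}\qquad\text{if $f$ has type $j$.}
\end{equation}
Finally, let $q\in2\ZZ_2$ be the root of $2q^2-q+2=0$. It satisfies $q\equiv2\bmod8$.
\end{nota}

\begin{prop}\label{prop:U}
For $\k\in\W_k$, the space of overconvergent forms is isomorphic to the space $S_\k$ of locally analytic functions of type $k$ that are $V$-invariant in weight $\k$. Under this isomorphism $U_2$ is a unit multiple of the operator
\[Uf=M\bigl(x\mapsto f(qx)\bigr).\]
\end{prop}

\begin{proof}
Choose a splitting in which $\varrho$ is $\sm\z00{\z^2}$. The elements $\mathbf i,\mathbf j,\mathbf k$ are conjugate under $\varrho$ and their sum is $1+2\varrho$. Hence $\mathbf i=\frac1{\sqrt{-3}}\sm{-1}bc1$, and $\det\mathbf i=1$ gives $bc=2$. After conjugating by a diagonal or antidiagonal element of $GL_2(\OO_K)$, we may assume that $G$ is generated by $\sm\z00{\z^2}$ and $\frac1{\sqrt{-3}}\sm{-1}121$. Its elements of order $4$ are then $\pm\frac1{\sqrt{-3}}\sm{-1}{\omega}{2\omega^{-1}}1$, which act as the $\iota_\omega$.

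The map $A_5\to PGL_2(\FF_4)$ is non-trivial, hence an isomorphism. So $\OO_D^1$ is transitive on $\mathbb P^1(\FF_4)$ with stabiliser $G$. Therefore $D_f^\times=D^\times U_0(2)$ and $D^\times\cap U_0(2)=\OO_F^\times G$. Thus $\varphi\mapsto\varphi(1)$ identifies the forms with the $G$-invariant functions, that is, with $S_\k$.

The element $\varrho+(1+\sqrt5)/2$ of $\OO_D$ is diagonal, with norm $2$ and trace $\sqrt5$. It or its conjugate is $g=\sm{2/\delta}00\delta$ with $\delta$ a unit. The ratio of the two entries is $q$, since it lies in $2\OO_K$ and its sum with its inverse is $(5-4)/2$. The group $V$ gives representatives for $U_0(4)\backslash U_0(2)$. So the double coset defining $U_2$ is the disjoint union of the $U_0(2)g\sigma$ for $\sigma\in V$. As $g\sigma\in D^\times$, we get $U_2f=\sum_\sigma f|g\sigma=\k(\delta)\,Uf$.
\end{proof}

By \cite[Part III]{Buz}, the characteristic power series
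\[P(\k,T)=\det(1-TU)=\sum_{m\ge0}c_m(\k)T^m\]
has coefficients that are analytic on $\W_k$. Since $U$ does not increase the supremum norm on $\OO_K$, its eigenvalues lie in $\OO$. So the $c_m$ are bounded by $1$, that is,
\begin{equation}\label{eq:int}
c_m\in\OO[[t_0,t_1]]=\OO[[t_0,t_2]].
\end{equation}

\section{Slopes}

We will compare $P$ with an explicit infinite product.

\begin{nota}
Write $i=(i_1,i_2)\in\ZZ_{\ge0}^2$ as $i=(2a+e_1,2b+e_2)$ with $e=(e_1,e_2)\in\{0,1\}^2$. Let $I_k$ be the set of $i$ with $i_1-i_2\equiv k\bmod3$. Put
\begin{align*}
\lambda_i&=t_0\Bigl(\frac{t_1}{t_0}\Bigr)^{e_1}\Bigl(\frac{t_2}{t_0}\Bigr)^{e_2}\Bigl(\frac{t_1^2}{t_2}\Bigr)^a\Bigl(\frac{t_2^2}{t_1}\Bigr)^b,\\
s_i(u)&=u_0+e_1(u_1-u_0)+e_2(u_2-u_0)+a(2u_1-u_2)+b(2u_2-u_1).
\end{align*}
Thus $s_i(u)=\val\lambda_i$ when $u=(\val t_0,\val t_1,\val t_2)$. Let $h_m(u)$ be the sum of the $m$ smallest $s_i(u)$ with $i\in I_k$. When the product converges, write
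\[\prod_{i\in I_k}(1-\lambda_iT)=\sum_{m\geq0} c_m^*(\k)T^m.\]
\end{nota}

The next lemma contains the main computation. It is proved in Section \ref{sec:proof}.

\begin{lem}\label{lem:key}
Let $\k\in\W_k$ and $u_j=\val t_j$. Suppose that $v(\k)=2$, that $u_0<2$ and that $u_1,u_2<5/2$. Then $\val(c_m(\k)-c_m^*(\k))>h_m(u)$ for all $m$.
\end{lem}

To move towards the boundary we use a form of the Schwarz lemma. Let $\alpha,\beta>0$ be rational and $c\in\OO[[t_0,t_2]]$. We say that $c$ has \emph{order at least $h$ at $(\alpha,\beta)$} if $2^{-h}c(2^\alpha X,2^\beta Y)$ has integral coefficients. Its image in $\overline\FF_2[X,Y]$ is then called the \emph{reduction} of $c$. Give $X$ and $Y$ the degrees $\alpha$ and $\beta$.

\begin{lem}\label{lem:schwarz}
Suppose that $c$ has order at least $h$ at $(\alpha,\beta)$, with reduction $\bar c$, and let $0<\theta<1$ be rational. Then $\deg\bar c\le h$. Moreover $c$ has order at least $\theta h$ at $(\theta\alpha,\theta\beta)$, and its reduction there is the part of $\bar c$ of degree $h$.
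\end{lem}

\begin{proof}
Let $\mu\in\OO$ be the coefficient of a monomial of degree $n$. We have $\val\mu+n-h\ge0$, and equality forces $n\le h$. Also
\[\val\mu+\theta(n-h)=(1-\theta)\val\mu+\theta(\val\mu+n-h).\]
This is non-negative, and it vanishes exactly when $\mu$ is a unit and $n=h$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\k\in\W_k$ with $v=v(\k)\le2$. Put $u_0=\min(\val t_0,v)$ and $u_j=\min(\val t_j,5v/4)$ for $j=1,2$.
\begin{enumerate}
\item The slopes of $U_2$ in weight $\k$ are the numbers $s_i(u)$ for $i\in I_k$.
\item If $u_0<v$ and $u_1,u_2<5v/4$, then the non-zero eigenvalues of $U$ can be listed as $(\mu_i)_{i\in I_k}$ with $\val(\mu_i/\lambda_i-1)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\val t_1\le\val t_2$. In the other case the argument is the same with the indices $1$ and $2$ exchanged. Put $\theta=v/2$. By Lemma \ref{lem:wt}(1) we have $u=\theta\cdot(\alpha,2,\beta)$, where $(\alpha,\beta)$ lies on the broken line from $(1,5/2)$ through $(1,2)$ to $(2,2)$. Along this line $s_i(\alpha,2,\beta)\ge\frac32(a+b)$, so $h_m=h_m(\alpha,2,\beta)$ is continuous.

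\emph{Interior points.} Suppose that $(\alpha,\beta)$ is not an endpoint. By \eqref{eq:rel}, the function $t_1$ has order at least $2$ at $(\alpha,\beta)$. Its reduction $\rho$ is $X^2+X$ if $\beta>2$, is $X^2+X+Y$ at $(1,2)$, and is $Y$ if $\alpha>1$. In each case $\deg\rho=2$.

Lemma \ref{lem:key} applies at every point $(t_0,t_2)=(2^\alpha X,2^\beta Y)$ with $X,Y\in\OO$ at which $XY\rho$ has non-zero reduction. The reductions of these points are Zariski dense. Hence $c_m$ has order at least $h_m$ at $(\alpha,\beta)$, and its reduction is
\begin{equation}\label{eq:red}
\sum_{\Sigma}X^{A}\rho^{B}Y^{C},\qquad\text{where }\prod_{i\in \Sigma}\lambda_i=t_0^{A}t_1^{B}t_2^{C}.
\end{equation}
Here $\Sigma$ runs over the $m$-element subsets of $I_k$ with $\sum_{i\in \Sigma}s_i(\alpha,2,\beta)=h_m$. Each term of \eqref{eq:red} is a rational function of degree $\alpha A+2B+\beta C=h_m$. So the part of degree $h_m$ of the sum is obtained by replacing $\rho$ by its part of degree $2$.

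If $\theta<1$, apply Lemma \ref{lem:schwarz} to $c_m$ and to $t_1$, which is allowed by \eqref{eq:int}. For every $\theta\le1$ we find that $c_m$ has order at least $\theta h_m$ at $(\theta\alpha,\theta\beta)$. Its reduction is still given by \eqref{eq:red}, where $\rho$ is now the reduction of $t_1$ at $(\theta\alpha,\theta\beta)$. Evaluating at $\k$ gives
\[\val\bigl(c_m(\k)-c_m^*(\k)\bigr)>h_m(u)\qquad\text{for all }m.\]
Thus $P(\k,T)$ and $\prod(1-\lambda_iT)$ have the same Newton polygon, and the same residual polynomial on each side of it. This proves (2), and (1) at interior points.

\emph{Endpoints.} Suppose that $(\alpha,\beta)$ is an endpoint. By continuity, $c_m$ has order at least $\theta h_m$ at $(\theta\alpha,\theta\beta)$. So $\val c_m(\k)\ge h_m(u)$, and it remains to prove equality when $m$ is a vertex of the polygon with slopes $s_i(u)$. For such $m$ there is only one minimal set $\Sigma$. It has the form $\{i\in I_k:s_i(u)\le\text{const}\}$, and it is also the only minimal set at all interior points $(\alpha',\beta')$ close to $(\alpha,\beta)$.

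At $(1,5/2)$ we have $s_i(\alpha,2,\beta)=1+e_1+\frac32(a+i_2)$ and $i_1-i_2\equiv e_1-(a+i_2)\bmod3$. So $\Sigma$ is stable under the involution that exchanges $a$ and $i_2$. This involution negates the exponent $i_2-a$ of $t_2$ in $\lambda_i$, so $C=0$.

At $(2,2)$ we have $s_i(\alpha,2,\beta)=2(a+b+1)$. So $\Sigma$ is stable under the involution that exchanges $(2a,2b)$ with $(2a+1,2b+1)$ and fixes the other indices. This negates the exponent $1-e_1-e_2$ of $t_0$, so $A=0$.

In both cases $\k$ lies in the closed polydisc $\val t_0\ge\theta\alpha'$, $\val t_2\ge\theta\beta'$. There $c_m$ has reduction $X^A\rho^B$ in the first case and $Y^{B+C}$ in the second. This does not vanish at the reduction of $\k$, because $\val t_1=2\theta$, and $\val t_0=\theta$ in the first case, and $\val t_2=2\theta$ in the second. Hence $\val c_m(\k)=\theta h_m(\alpha',2,\beta')$. This equals $h_m(u)$, since $C=0$ or $A=0$ respectively.
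\end{proof}

\begin{exmp}
If $\val t_1=\val t_2=2\val t_0=v$, the slopes are $(i_1+i_2+1)v/2$. If $\val t_1=\val t_2=v\le\val t_0$, they are $(\lfloor i_1/2\rfloor+\lfloor i_2/2\rfloor+1)v$. On the curve $t_2=0$ they are $\bigl(2+2e_1+3(a+i_2)\bigr)v/4$.
\end{exmp}

\section{Proof of Lemma \ref{lem:key}}\label{sec:proof}

We use the notation of Lemma \ref{lem:wt}(3). The numbers $t_1$ and $t_2$ will enter only through their valuations and the congruences in that lemma, which are symmetric. So we may assume that
\[\val\tau_1=0,\qquad\val\tau_2=2r,\qquad0\le r<\tfrac14.\]
We have $1\le u_0<2$, and $u_0=1$ if $r>0$. Note that $\gamma\equiv1+2\eps\bmod4$. Put
\[t'=\frac{1+3\gamma}{3\gamma}=\frac{4+t_0}3.\]
Then $t'\equiv2\eps\bmod4$ and $\val(t'/t_0-1)>0$.

The proof has four steps. We compute $M$ on four functions. We study the substitution $x\mapsto qx$. We use both to write down a basis on which $U$ is triangular to leading order. Finally we read off the characteristic power series.

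\subsection{Invariants and the operator $M$}
Put
\[p_0=1+2x_1x_2,\qquad p_1=x_1+x_2^2-2x_1^2x_2,\qquad p_2=x_2+x_1^2-2x_1x_2^2.\]
Let $n=(1+2x_1)(1+2x_2)$. Direct expansion gives $p_0\circ\iota=3p_0/n$, and $p_j\circ\iota=9p_j/n^2$ for $j=1,2$. As $p_j$ has type $j$, the functions
\[z_j=p_j/p_0^2,\qquad Z_j=\tau_jz_j\qquad(j=1,2)\]
are unchanged by all the substitutions $\iota_\omega$. They take values in $2\OO$ on $\OO_K$, since $x_2\equiv x_1^2\bmod2$. They are also local coordinates at $0$. So
\[R=\OO[[Z_1,Z_2]]\]
embeds in the ring of locally analytic functions on $\OO_K$, and $M$ is $R$-linear. Put $\xi_j=2^rx_j$ and
\[B=R+R\xi_1+R\xi_2+R\xi_1\xi_2.\]

\begin{lem}\label{lem:B}
The module $B$ is a ring, and is free over $R$ on these four generators. Its elements that are unchanged by all the substitutions $\iota_\omega$ are those of $R$.
\end{lem}

\begin{proof}
For $x\in\OO_K$, the four points of the orbit $Vx$ are distinct modulo $2$. So the matrix of values of $1,x_1,x_2,x_1x_2$ at these points reduces to an invertible Vandermonde matrix. This proves freeness and the last assertion.

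We have $2^{2r}z_j\in R$. Multiplying $p_1=z_1p_0^2$ by $2^{2r}$ gives
\[\xi_2^2\equiv2^{2r}z_1-2^r\xi_1\mod 2^{1-2r}R[\xi_1,\xi_2],\]
and similarly for $\xi_1^2$. By induction on the degree, $R[\xi_1,\xi_2]\subset B+2^{1-2r}R[\xi_1,\xi_2]$. Iterating, and using that $B$ is $2$-adically complete, we get $R[\xi_1,\xi_2]=B$.
\end{proof}

\begin{nota}
We write $O(t)$ for an element of $2^tB$, and $o(t)$ for an element of $2^{t''}B$ with some $t''>t$. Thus $x_j=O(-r)$ and $z_j=O(-2r)$, and the relations $p_j=z_jp_0^2$ give
\begin{equation}\label{eq:sq}
x_1^2=z_2-x_2+O(1-3r),\qquad x_2^2=z_1-x_1+O(1-3r).
\end{equation}
Fix $\pi\in\OO$ of small positive valuation. We require that $\pi$ divides $2^{1-4r}$, $4/t'$ and $t'/t_0-1$, and that each of the finitely many terms $o(t)$ below lies in $2^t\pi B$. Let $\bar R=R/\pi R$, which has characteristic $2$. In $\bar R$ put
\[H_1=Z_1+Z_2^2+Z_1^4+Z_2^8+\cdots,\qquad H_2=Z_2+Z_1^2+Z_2^4+Z_1^8+\cdots,\]
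so that
\begin{equation}\label{eq:AS}
Z_1=H_1+H_2^2,\qquad Z_2=H_2+H_1^2.
\end{equation}
\end{nota}

\begin{lem}\label{lem:J}
The function $J$ lies in $B$. There are $y_1,y_2\in B$ with $y_j\equiv H_j\bmod\pi B$ such that
\[J^{(j)}=2(\eps x_j+y_j)\quad(j=1,2),\qquad J^{(0)}=1+J^{(1)}J^{(2)}+o(2).\]
\end{lem}

\begin{proof}
For $n\in\OO$ and $m\ge1$ we have $\val\binom nm\ge1-m$. Therefore
\[J^2=\prod_j\bigl(1+4(x_j+x_j^2)\bigr)^{n_j}=1+4\sum_jn_j(x_j+x_j^2)+O(3-4r).\]
We look for a square root of the form $\tilde J=1+2\eps(x_1+x_2)+2y$. The condition on $y$ is
\[y^2+\bigl(1+2\eps(x_1+x_2)\bigr)y=\sum_j\bigl((n_j-\eps)x_j+(n_j-\eps^2)x_j^2\bigr)+O(1-4r).\]
By Lemma \ref{lem:wt}(3) and \eqref{eq:sq}, the right side is
\[\tau_1(x_1+x_2^2)+\tau_2(x_2+x_1^2)+o(0)=Z_1+Z_2+o(0).\]
Hensel's lemma gives a solution $y\in(\pi,Z_1,Z_2)B$, and
\[y\equiv\sum_{m\geq0}(Z_1+Z_2)^{2^m}=H_1+H_2\mod\pi B.\]

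At each point of $\OO_K$ we have $\tilde J=\pm J$ and $\val y>0$. Also $J\equiv1+2\eps(x_1+x_2)\bmod4$. Indeed, $1+2x$ lies in $\pm(1+4\OO_K)$ if $x_1+x_2$ is even, and in $\pm\sqrt{-3}(1+4\OO_K)$ otherwise. So the sign is $+$. We take $y_j=y^{(j)}$.

It remains to estimate $J^{(0)}$, which is $1+O(1)$. We have
\[\sum_{j=0}^2(J^{(j)})^3-3J^{(0)}J^{(1)}J^{(2)}=J(x)J(\z x)J(\z^2x)=\k(1+8x^3)=1+O(3-3r).\]
Since $J^{(1)}$ and $J^{(2)}$ are $O(1-r)$, this gives $(J^{(0)}-1)(3+O(1))=3J^{(1)}J^{(2)}+O(3-3r)$. The claim follows, as $3-3r>2$.
\end{proof}

Put $d_j=2x_j$. Let $L\subset B$ be the free $R$-module with basis
\[m_{00}=d_1d_2,\qquad m_{10}=d_1,\qquad m_{01}=d_2,\qquad m_{11}=1-t'x_1x_2.\]
Since $2=2m_{11}+(t'/2)m_{00}$, we have $2\in L$. It follows that
\begin{equation}\label{eq:BL}
2^{2-2r}B\subset L\subset B.
\end{equation}

\begin{prop}\label{prop:ell}
The function $\phi=M(x_1x_2)$ is a unit of $B$, of type $0$. The formula $\ell(f)=Mf/(4\phi)$ defines an $R$-linear map $\ell\colon L\to R$, and $\ell(m_e)\equiv H_1^{e_1}H_2^{e_2}\bmod\pi$.
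\end{prop}

\begin{proof}
Write $\iota_j$ for the function $\iota(x_j)=1-3x_j+6x_j^2+O(2-3r)$. The components of $\iota_1\iota_2$ of types $0$, $1$ and $2$ are
\[1+9x_1x_2+O(2-4r),\qquad-3x_1+O(1-3r),\qquad-3x_2+O(1-3r).\]
We now apply \eqref{eq:M} and Lemma \ref{lem:J}, using $2-4r>1$ and $\gamma\equiv1+2\eps\bmod4$. This gives
\begin{align*}
\phi&=3\gamma+(1+27\gamma)x_1x_2-9\gamma\bigl(x_1J^{(2)}+x_2J^{(1)}\bigr)+o(1)\\
&=3\gamma+2(\eps x_1x_2+x_1y_2+x_2y_1)+o(1),\\
Mx_j&=(1-9\gamma)x_j+3\gamma J^{(j)}+o(1)=2y_j+o(1),\\
M1&=1+3\gamma+4(\eps x_1+y_1)(\eps x_2+y_2)+o(2).
\end{align*}
Thus $\phi\equiv1\bmod\pi B$. Since $3\gamma t'=1+3\gamma$ and $t'\equiv2\eps\bmod4$, we get
\[Mm_{11}=M1-t'\phi=4y_1y_2+o(2).\]
So $\ell(m_e)\in B$ and $\ell(m_e)\equiv H_1^{e_1}H_2^{e_2}\bmod\pi B$ for all $e$. Being a ratio of two invariants of weight $\k$, the function $\ell(m_e)$ is unchanged by the substitutions $\iota_\omega$. Lemma \ref{lem:B} finishes the proof.
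\end{proof}

\subsection{The substitution $x\mapsto qx$}
Let $\A$ be the ring of $f\in B[1/2]$ with $fL\subset L$. It contains $R$. By \eqref{eq:BL}, every term $o(2-2r)$ lies in both $\pi L$ and $\pi\A$. Note that $2z_j\in\pi R$, and that a monomial of degree $n$ in $d_1,d_2$ is $O(n-nr)$. Multiplying out \eqref{eq:sq} gives the following identities, and those obtained by exchanging the indices. All four hold up to terms $o(2-2r)$.
\begin{equation}\label{eq:four}
\begin{aligned}
d_1^2&=4z_2-2d_2,&\qquad4x_1^2x_2&=2z_2d_2-d_2^2,\\
4x_1^3&=2z_2d_1-d_1d_2,&4x_1^2x_2^2&=(2z_2-d_2)(2z_1-d_1).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:A}
We have $\OO[[d_1,d_2]]\subset\A$. On $L/\pi L$, multiplication by $d_j$ sends $m_e$ to $0$ if $e_{3-j}=0$, and otherwise lowers $e_{3-j}$ to $0$. The functions $d_j^2$, $4x_1^2x_2$, $4x_1x_2^2$ and $p_0^2-1$ lie in $\pi\A$.
\end{lem}

\begin{proof}
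The first line of \eqref{eq:four} shows that $d_j^2$ and $4x_1^2x_2$ lie in $\pi L$. Now
\[d_1m_{00}=O(3-3r),\qquad d_1m_{10}=d_1^2,\qquad d_1m_{01}=m_{00},\qquad d_1m_{11}=m_{10}-\tfrac{t'}2\cdot4x_1^2x_2,\]
and similarly for $d_2$. So $d_j\in\A$ acts as stated, and $d_j^2\in\pi\A$. The terms of degree at least $3$ of a power series in $d_1,d_2$ add up to $O(3-3r)$, so $\OO[[d_1,d_2]]\subset\A$. The remaining assertions follow from \eqref{eq:four} and $p_0^2-1=d_1d_2+4x_1^2x_2^2$.
\end{proof}

For a function $f$, write $f'(x)=f(qx)$. As $q/2\equiv1\bmod4$, the function $z_j'$ is a power series in $\ZZ_2[[d_1,d_2]]$ without constant term, and
\begin{equation}\label{eq:z}
z_1'\equiv d_1+d_2^2+2d_1^2d_2,\qquad z_2'\equiv d_2+d_1^2+2d_1d_2^2\pmod 4.
\end{equation}
In particular $z_j'\equiv d_j$ both modulo $\pi\A$ and modulo $\pi L$. Define elements of $R$ by
\begin{gather*}
E_1=\tau_1^2(z_1^2+2z_2),\qquad E_2=\tau_2^2(z_2^2-2z_1-z_1^2z_2),\\
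b_{00}=1,\qquad b_{10}=Z_1,\qquad b_{01}=Z_2,\qquad b_{11}=\frac{4\tau_1\tau_2}{t'}-Z_1Z_2.
\end{gather*}
Their images in $\bar R$ are
\begin{equation}\label{eq:Ebar}
E_1\equiv Z_1^2,\qquad E_2\equiv Z_2^2+(\tau_2/\tau_1^2)Z_1^2Z_2,\qquad b_e\equiv Z_1^{e_1}Z_2^{e_2}.
\end{equation}

\begin{prop}\label{prop:sub}
\begin{enumerate}
\item We have $\phi'\in1+\pi\A$.
\item We have $b_e'\in\frac14\lambda_e(m_e+\pi L)$ for $e\in\{0,1\}^2$.
\item We have $E_1'=(t_1^2/t_2)Y_1$ and $E_2'=(t_2^2/t_1)Y_2$, where $Y_1,Y_2\in\A$ satisfy
\[Y_1\equiv Z_2+Z_2d_1d_2+(\tau_2/\tau_1)Z_1d_1,\qquad Y_2\equiv Z_1\pmod{\pi\A}.\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $J'=\prod_j(1+qd_j)^{n_j}\in1+2\OO[[d_1,d_2]]$. So $\phi'\in\OO[[d_1,d_2]]$, and modulo $2$ it is
\[d_1d_2+\sum_{\omega^3=1}(d_1+\omega)(d_2+\omega^{-1})\equiv1.\]

(2) Since $t'/t_0\equiv1\bmod\pi$, we may replace $t_0$ by $t'$ in $\lambda_e$. The cases $e\ne(1,1)$ follow from
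\[1=\tfrac14t'\bigl(m_{00}+(4/t')m_{11}\bigr),\qquad Z_j'=\tfrac14t_jz_j'.\]
For the last case, $b_{11}'=\frac14(t_1t_2/t')(1-\frac14t'z_1'z_2')$. By \eqref{eq:z} and \eqref{eq:four},
\[\tfrac12(z_1'z_2'-d_1d_2)\equiv4x_1^3+4x_2^3\equiv-2d_1d_2\equiv0\pmod{\pi L}.\]
Hence $1-\frac14t'z_1'z_2'\equiv m_{11}\bmod\pi L$.

(3) Let $\mathfrak a\subset\ZZ_2[[d_1,d_2]]$ be the ideal
\[\mathfrak a=(8,\,4d_1^2,\,4d_2^2)+2(d_1,d_2)^4+(d_1,d_2)^5.\]
We have $\mathfrak a\subset4\pi\A$, by Lemma \ref{lem:A} and the inequalities $5-4r\ge5-5r>4-2r$. Modulo $\mathfrak a$, formula \eqref{eq:z} gives
\[2z_1'\equiv2d_1+2d_2^2,\qquad z_2'^2\equiv d_2^2+2d_1^2d_2+d_1^4,\qquad z_1'^2z_2'\equiv d_1^2d_2+d_1^4.\]
Therefore
\[Q_1:=2z_1'-z_2'^2+z_1'^2z_2'\equiv2d_1+d_2^2-d_1^2d_2=4p_1\pmod{\mathfrak a}.\]
Symmetrically, $Q_2:=2z_2'-z_1'^2+z_1'z_2'^2\equiv4p_2$. Since $\tau_jp_j=Z_jp_0^2$, we obtain $\tau_jQ_j/4\in Z_j+\pi\A$. This proves the assertion about $Y_2=-\tau_1Q_1/4$.

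For $Y_1=\tau_2(z_1'^2+2z_2')/4$ we use the identity
\[(1+z_1'z_2')(z_1'^2+2z_2')=Q_2+z_1'Q_1+2z_1'z_2'^2.\]
The last term is congruent to $2d_1d_2^2=16x_1x_2^2$ modulo $\mathfrak a$, so it lies in $4\pi\A$. Thus
\[(1+z_1'z_2')Y_1\in Z_2+(\tau_2/\tau_1)Z_1d_1+\pi\A.\]
The function $1+z_1'z_2'$ is a unit of $\OO[[d_1,d_2]]$, and its inverse is $1+d_1d_2$ modulo $\pi\A$. The result follows, as $d_1^2\in\pi\A$.
\end{proof}

\subsection{A triangular basis}
For $f\in R$ we have $f'\in\OO[[d_1,d_2]]$. Hence $U$ preserves $\phi R[1/2]$, and corresponds to the operator
\[\tilde Uf=\phi^{-1}U(\phi f)=4\,\ell(\phi'f')\]
on $R[1/2]$. For $i=(2a+e_1,2b+e_2)$, put $g_i=E_1^aE_2^bb_e$. This function has type $i_1-i_2$. Propositions \ref{prop:ell} and \ref{prop:sub} give
\begin{equation}\label{eq:Ug}
\tilde Ug_i=\lambda_if_i,\qquad\text{with }f_i\in R\text{ and }f_i\equiv\ell(Y_1^aY_2^bm_e)\bmod\pi.
\end{equation}

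Write $s_i=s_i(u)=\val\lambda_i$. Raising $i_1$ by one raises $s_i$ by $2-u_0$ or $u_0-2r$. Raising $i_2$ by one raises $s_i$ by $2+2r-u_0$ or $u_0+2r$. Raising $i_1$ or $i_2$ by two raises $s_i$ by $\delta_1=2-2r$ or $\delta_2=2+4r$ respectively. Our assumptions on $u_0$ and $r$ give the following property.
\begin{equation}\label{eq:step}
\text{Raising $i_j$ by one raises $s_i$ by a positive amount that is less than $\delta_{3-j}$.}
\end{equation}
This is where the constant $5/4$ comes from: for $r>0$ the inequality $1+2r<2-2r$ says that $u_2<\frac54u_1$.

\begin{lem}\label{lem:tri}
Write $Z^i=Z_1^{i_1}Z_2^{i_2}$ and $H^i=H_1^{i_1}H_2^{i_2}$. The following hold in $\bar R$.
\begin{enumerate}
\item Each of $g_i$ and $H^i$ is $Z^i$ plus a series in the $Z^l$ with $s_l>s_i$.
\item The element $f_i$ is $H^i$ plus a linear combination of the $H^l$ with $s_l<s_i$.
\end{enumerate}
\end{lem}

\begin{proof}
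(1) By \eqref{eq:step} we have $\delta_1<2\delta_2$ and $\delta_2<2\delta_1$, and multiplication by $Z_1^2Z_2$ raises $s$ by more than $\delta_2$. By \eqref{eq:Ebar} and the definition of $H_j$, multiplication by $E_j$ or by $H_j^2$ therefore agrees with multiplication by $Z_j^2$ up to terms with larger $s$. This reduces us to $i\in\{0,1\}^2$. For $g_i$ the claim is then \eqref{eq:Ebar}. For $H^i$ it follows from \eqref{eq:step} and
\[H_1=Z_1+H_2^2,\qquad H_2=Z_2+H_1^2,\qquad H_1H_2=Z_1Z_2+Z_1H_1^2+Z_2H_2^2+H_1^2H_2^2.\]

(2) Give the element $Z_2^aZ_1^bm_e$ of $L/\pi L$ the index $(2a+e_1,2b+e_2)$. Multiplication by $Z_2$ raises $s$ by $\delta_1$, and multiplication by $Z_1$ raises it by $\delta_2$. By Lemma \ref{lem:A}, the operator $Z_2d_1d_2$ either kills such an element or raises $s$ by less than $\delta_1$. The operator $Z_1d_1$ either kills it or raises $i_2$ by one, and so has the same property. Hence $Y_1^aY_2^bm_e$ is $Z_2^aZ_1^bm_e$ plus terms with smaller $s$.

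By Proposition \ref{prop:ell} and \eqref{eq:AS},
\[\ell(Z_2^aZ_1^bm_e)\equiv(H_1^2+H_2)^a(H_2^2+H_1)^bH_1^{e_1}H_2^{e_2}.\]
By \eqref{eq:step}, this is $H^i$ plus monomials in $H_1,H_2$ with smaller $s$.
\end{proof}

\subsection{The characteristic power series}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We first check that $U$ has the same generalised eigenspaces for non-zero eigenvalues on $S_\k$ and on the part of $\phi R[1/2]$ of type $k$. The second space is contained in the first. Conversely, let $f\in S_\k$. The function $J$ is analytic on the cosets of $2\OO_K$, and $U$ improves the radius of analyticity. So some iterate $f_1=U^nf$ is analytic on these cosets. Then $f_1'\in\CC_2\langle x_1,x_2\rangle$, and therefore $(Uf_1)'\in\OO[[d_1,d_2]][1/2]\subset L[1/2]$. By Proposition \ref{prop:ell}, $U^2f_1\in\phi R[1/2]$. The assertion follows, because $U$ is invertible on each of these eigenspaces.

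We have $g_i\in(Z_1,Z_2)^{a+b}$. By Lemma \ref{lem:tri}(1) and $\pi$-adic completeness, every element of $R$ of type $k$ is uniquely a sum $\sum_{i\in I_k}a_ig_i$ with $a_i\in\OO$. Such a sum converges uniformly on $\OO_K$, so $\tilde U$ may be applied term by term. Write $f_i=\sum_lf_{li}g_l$. By \eqref{eq:Ug}, the operator $\tilde U$ acts on bounded sequences through the matrix $(f_{li}\lambda_i)$. As $\lambda_i\to0$, it is the dual of a compact operator on sequences tending to zero. By the Riesz theory and the expansion of the Fredholm determinant in \cite{Ser}, we obtain
\begin{equation}\label{eq:cm}
c_m(\k)=(-1)^m\sum_{\Sigma\subset I_k,\ |\Sigma|=m}\det(f_{li})_{l,i\in\Sigma}\ \prod_{i\in\Sigma}\lambda_i.
\end{equation}

Suppose that $\sum_{i\in\Sigma}s_i=h_m(u)$. If $i\in\Sigma$, then $\Sigma$ contains every $l\in I_k$ with $s_l<s_i$. By Lemma \ref{lem:tri}(2), the $f_i$ with $i\in\Sigma$ are obtained modulo $\pi$ from the $H^l$ with $l\in\Sigma$ by a unipotent triangular matrix. By Lemma \ref{lem:tri}(1), the matrix of coefficients of the $g_n$ $(n\in\Sigma)$ in these $H^l$ is also unipotent triangular. So the determinant attached to $\Sigma$ in \eqref{eq:cm} is $1$ modulo $\pi$.

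For every other $\Sigma$ the determinant lies in $\OO$, and $\sum_{i\in\Sigma}s_i$ exceeds $h_m(u)$ by at least a fixed positive amount. Since $c_m^*(\k)$ is given by \eqref{eq:cm} with every determinant replaced by $1$, the lemma follows.
\end{proof}

\section{Scaling of slopes}

We begin with arithmetic weights $\k=x_1^{n_1}x_2^{n_2}\chi$. Suppose first that $\chi$ is the character of conductor $4$ in \cite{Bir} and that $n_1,n_2$ are odd. Then $\k(\sqrt{-3})=(-3)^{(n_1+n_2)/2}\equiv1\bmod4$. By Lemma \ref{lem:wt}(3) we get $u_0=u_1=u_2=2$. So the slopes are $2(\lfloor i_1/2\rfloor+\lfloor i_2/2\rfloor+1)$ with $i_1-i_2\equiv n_2-n_1\bmod3$, as in the main theorem of \cite{Bir}. For larger conductors there are two patterns.

\begin{cor}\label{cor:arith}
Let $\k=x_1^{n_1}x_2^{n_2}\chi\in\W_k$, where $\chi$ has conductor $2^s$ with $s\ge3$. Then the slopes of $U_2$ are the numbers $\sigma_\chi(i)$ for $i\in I_k$, where
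\[\sigma_\chi(i)=\begin{cases}2^{2-s}(i_1+i_2+1)&\text{if $\chi(-3)$ generates $\chi(1+4\OO_K)$,}\\[2pt]2^{3-s}(\lfloor i_1/2\rfloor+\lfloor i_2/2\rfloor+1)&\text{otherwise.}\end{cases}\]
The second case holds whenever $\chi(\OO_F^\times)\subset\{\pm1\}$, as it does for all the characters in \cite{Bir}.
\end{cor}

\begin{proof}
Let $\eta$ generate $\chi(1+4\OO_K)$. It has order $2^{s-2}$, so $v=\val(\eta-1)=2^{3-s}\le1$. Write $\chi(-3)=\eta^A$ and $\chi(1+4\z)=\eta^B$, where $A$ and $B$ are not both even. Up to terms of valuation greater than $v$, we have $t_j=(B+\z^{-j}A)(\eta-1)$ for $j=1,2$. Hence $\val t_1=\val t_2=v$.

If $A$ is odd, then $\val w_0=v$ and $u_0=v/2$. If $A$ is even, then $\val w_0\ge2v$ and $u_0=v$. Now apply Theorem \ref{thm:main}.

Finally, the unit $2+\sqrt5$ lies in $1+2\OO_K$ and has norm $-1$, so $\sqrt{-3}\in\pm(2+\sqrt5)(1+4\OO_K)$. If $\chi(\OO_F^\times)\subset\{\pm1\}$, then $\chi(-3)$ is therefore a square in $\chi(1+4\OO_K)$.
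\end{proof}

For $n_1,n_2\ge0$, the classical forms of finite slope come from the functions in $S_\k$ that are locally polynomial of degree at most $n_j$ in $x_j$.

\begin{cor}\label{cor:cl}
In Corollary \ref{cor:arith}, suppose that $n_1,n_2\ge0$, and put $N=2^{s-2}$. Then the classical slopes are the $\sigma_\chi(i)$ with
\[0\le i_1<N(n_1+1),\qquad0\le i_2<N(n_2+1),\qquad N(i_1-i_2)\equiv k\bmod3.\]
\end{cor}

\begin{proof}
We use the usual BGG resolution (compare \cite{Jon}). Put $\k_j=\k x_j^{-2n_j-2}$ and $\k_{12}=\k_1\k_2/\k$. By Bol's identity, $\Theta_j=(\partial/\partial x_j)^{n_j+1}$ intertwines the actions of $G$ in weights $\k$ and $\k_j$, and $\Theta_jU=q^{n_j+1}U\Theta_j$. Integrating locally and taking $G$-invariants gives an exact sequence
\[0\to S_\k^{\mathrm{cl}}\to S_\k\to S_{\k_1}\oplus S_{\k_2}\to S_{\k_{12}}\to0.\]
By Riesz theory it stays exact on generalised eigenspaces for non-zero eigenvalues.

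The four weights have the same $\chi$. Passing from $\k$ to $\k_1$ subtracts $n_1+1$ from $k$, and passing to $\k_2$ adds $n_2+1$. Since $\sigma_\chi$ is symmetric in $i_1,i_2$ and $N\equiv\pm1\bmod3$, we may index the slopes on $S_\k$ by the $i$ with $N(i_1-i_2)\equiv k$. Adding $N(n_j+1)$ to $i_j$ adds $n_j+1$ to $\sigma_\chi(i)$. So the slopes of $q^{n_j+1}U$ on $S_{\k_j}$ are those with $i_j\ge N(n_j+1)$, and similarly for $\k_{12}$ with both inequalities. The result follows by inclusion--exclusion.
\end{proof}

For the characters of \cite{Bir} we have $k=n_2-n_1$. The table gives three instances of Corollary \ref{cor:cl}. They agree with the machine computations in \cite[Section 5]{Bir}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
$(n_1+2,n_2+2)$&Conductor&[Slope, multiplicity]\\ \hline
$(3,3)$&$8$&$[1,2],[2,2],[3,2]$\\ \hline
$(3,5)$&$8$&$[1,1],[2,3],[3,2],[4,3],[5,1]$\\ \hline
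$(2,4)$&$16$&$[1/2,1],[1,3],[3/2,3],[2,2],[5/2,3],[3,3],[7/2,1]$\\ \hline
\end{tabular}
\end{center}

We turn to the spectral variety $\Z\subset\W_k\times\mathbb G_m$, the zero locus of $P$. The region in part (1) below contains all the weights in the second case of Corollary \ref{cor:arith}.

\begin{cor}\label{cor:geom}
\begin{enumerate}
\item Over the region where $v(\k)<2$ and $\val t_0>v(\k)/2$, the variety $\Z$ is a disjoint union of spaces $\Z_m$ $(m\ge0)$ that are finite and flat over this region. The degree of $\Z_m$ is the number of $i\in I_k$ with $\lfloor i_1/2\rfloor+\lfloor i_2/2\rfloor=m$. The slopes on $\Z_m$ lie strictly between $(m+\frac12)v(\k)$ and $(m+\frac32)v(\k)$.
\item Let $\gamma_1,\gamma_2$ be any topological generators of $(1+2\OO_K)/\{\pm1\}$, and let $\delta>0$. Let $\mathcal U\subset\W_k$ be the boundary annulus where $\val(\k(\gamma_j)-1)<\delta$ for $j=1,2$. Then an open and closed subspace of $\Z|_{\mathcal U}$ that is finite and flat over $\mathcal U$ has degree at most one, and its eigenvalue is generically the one indexed by $(0,0)$. In particular $\Z|_{\mathcal U}$ is not a disjoint union of such subspaces.
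\end{enumerate}
\end{cor}

\begin{proof}
(1) On this region $u_1=u_2=v$ and $v/2<u_0\le v$. The four slopes attached to $(a,b)$ are $(a+b)v$ plus $u_0$, $v$, $v$ and $2v-u_0$. They lie in the stated interval with $m=a+b$. So for each $m$, the number of $i\in I_k$ with $a+b\le m$ is a vertex of the Newton polygon at every point. Hence $P$ factors at these vertices over every affinoid subdomain, as in the proof of \cite[Theorem 1.3]{LWX}, and the factorisations glue.

(2) Fix a value of $t_0$ with $0<\val t_0<\min(1,\delta/2)$. Consider the affinoid curve $\mathcal C$ given by $t_2=t_0^2Y$, with $Y\in\OO$ and $Y^2+Y+1$ a unit. On $\mathcal C$ the functions $t_1/t_0^2$, $w_0/t_0^2$ and $w/t_0^2$ reduce to $Y+1$, $1$ and $Y+\z$. Write $\gamma_j=\sqrt{-3}^{\,A}(1+4\z)^B$. Then $\k(\gamma_j)-1$ has valuation $\val t_0$ on $\mathcal C$ if $A$ is odd. If $A$ is even then $B$ is odd, and the valuation is $2\val t_0$. So $\mathcal C\subset\mathcal U$.

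Suppose given a subspace as in the statement, of degree $d$. The norm of $T^{-1}$ from this subspace is a unit on $\mathcal C$. It therefore has constant valuation. After scaling, it reduces to a rational function $\psi(Y)$ with no zero or pole at $0$ or $1$.

At a point of $\mathcal C$ where $Y$ does not reduce to $0$ or $1$, Theorem \ref{thm:main}(2) applies. The norm there is $\prod_{i\in\Sigma}\mu_i$ for some $\Sigma\subset I_k$ with $d$ elements. Only finitely many $\Sigma$ have the required total slope, so one of them occurs for infinitely many residue classes of $Y$. Write $\prod_{i\in\Sigma}\lambda_i=t_0^At_1^Bt_2^C$ for this $\Sigma$. Then $\psi$ is a constant multiple of $(Y+1)^BY^C$, so $B=C=0$. But
\[B+C=\sum_{i\in\Sigma}(a+b+e_1+e_2),\]
so $\Sigma\subset\{(0,0)\}$.
\end{proof}

\begin{rmrk}\label{rmrk:sharp}
By Lemma \ref{lem:wt}(2), Theorem \ref{thm:main} covers every weight with $\min_{x\in1+4\OO_K}\val(\k(x)-1)<2$. The number $2$ is best possible here. To see this, take $\k=(x_1x_2)^n$ with $n$ large and odd. This is a central weight for which the minimum equals $2$. The formula of Theorem \ref{thm:main} would give the slope $n$ a multiplicity that is at most linear in $n$. The usual argument with forms that are new at $2$ shows that the true multiplicity is larger.

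Indeed, $\OO_D^1$ acts on the polynomials of degree at most $n$ in each $x_j$. The element $\Pi=1+\mathbf i$ normalises $G$, and $\Pi^2$ acts on the $G$-invariants by $4^n$. The element $g$ in the proof of Proposition \ref{prop:U} lies in $(\OO_D^1\setminus G)\Pi$, as one sees by comparing kernels and images modulo $2$. Hence $U_2f=(\Tr f-f)|\Pi$, where $\Tr$ is the trace from $G$ to $\OO_D^1$. On the subspace where $\Tr f=\Tr(f|\Pi)=0$, all slopes are therefore equal to $n$. Up to a bounded error, this subspace has dimension at least $(n+1)^2(\frac1{12}-\frac2{60})=(n+1)^2/20$.
\end{rmrk}

\end{document}
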